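\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Projective normality of abelian surfaces via the Kummer surface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\def\Te{{\mathcal O}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\P{{\mathbf P}}
\def\C{{\mathbf C}}
\def\lrw{\longrightarrow}
\def\qed{\hspace{\fill}$\rule{2mm}{2mm}$}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\maketitle

{\bf Abstract:} We give a short proof of the theorem of Lazarsfeld and
Fuentes Garc\'{\i}a that a very ample line bundle of type $(1,n)$ on an
abelian surface is projectively normal exactly when $n\geq 7$. A single
argument covers all $n$. It rests on one divisor on the Kummer surface,
which has Euler characteristic $2n-14$, and on the Hodge index theorem.

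\section{Introduction}

Consider a complex abelian surface $A$ with an ample line bundle $\L$ of
type $(n_1,n_2)$. Put $n=n_1n_2=h^0(\L)$, and write $\phi_{\L}$ for the
rational map from $A$ to $\P^{n-1}$ given by $|\L|$. For very ample $\L$,
the question of projective normality has been settled as follows.

\begin{enumerate}

\item For $n_1\geq 3$ it always holds (Koizumi \cite{ko}).

\item For $n_1=2$ it holds except in type $(2,4)$ (Ohbuchi \cite{oh}).

\item For $n_1=1$ the answer is assembled from several arguments.

\begin{enumerate}

\item Lazarsfeld \cite{la} treated $n=7,9,11$ and $n\geq 13$. He combined
a bound on the number of quadrics through $A$ with the representation
theory of the Heisenberg group. There is an account in \cite{ag}.

\item Fuentes Garc\'{\i}a \cite{fu} treated $n=8,10,12$ one at a time,
using scrolls and the projective models of surfaces of types $(1,3)$,
$(1,4)$, $(1,5)$ and $(1,6)$.

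\item Proofs by multiplier ideals were found by K\"uronya and Lozovanu
\cite{kulo} for $n\geq 10$ and by Ito \cite{it} for $n\geq 9$. They do not
reach $n=7,8$.

\end{enumerate}
\end{enumerate}

Our purpose is to prove the resulting statement, the main theorem of
\cite{fu}, without using any of these results.

\begin{teo}\label{main}
For an ample line bundle $\L$ of type $(1,n)$ on an abelian surface, the
following are equivalent:
\begin{enumerate}
\item $\phi_{\L}$ is a projectively normal embedding.
\item $\L$ is very ample and $n\geq 7$.
\end{enumerate}
\end{teo}

The first condition implies the second, because a surjection
$Sym^2H^0(\L)\to H^0(\L^{\otimes 2})$ forces $n(n+1)/2\geq 4n$.

For the converse, it is enough that the sixteen $2$-torsion points impose
independent conditions on $\L\otimes(-1)^*\L$. This follows from the
vanishing of $H^1$ for one line bundle on the Kummer surface, whose Euler
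characteristic is $2n-14$. If $n\geq 7$ and $H^1\neq 0$, the bundle has a
section, and the divisor of that section is not numerically connected. We
pull its two pieces back to $A$ and contradict the Hodge index theorem.

No Heisenberg representations, general position arguments, special
projective models or multiplier ideals are needed, and the only results
quoted are textbook ones. The type of $\L$ enters only to exclude $(2,4)$,
so the positive results in items 1 and 2 are proved at the same time.

The tools are not new. Lemma \ref{higher} is due to Iyer \cite{iy}, and our
proof writes out Agostini's argument by Green's duality \cite{ag}. Lemma
\ref{torsion} uses the isogeny of Mumford's addition formula \cite{mu}. The
link it expresses between multiplication maps and $2$-torsion points is
known in several forms; see \cite{pasa} and \cite{jipa}. Lemma \ref{odd} is
classical (compare \cite{bila}, \S\S 4.6--4.7). The linear systems that a
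polarization induces on the Kummer surface were studied by Bauer \cite{ba}
and by Garbagnati and Sarti \cite{gasa}. Proving vanishing through
numerical connectedness is the method of Ramanujam \cite{ra}, used on K3
surfaces by Saint-Donat \cite{sd}. What we believe to be new is the
argument of Section \ref{final}, which applies this method to projective
normality.

\section{Preliminaries.}

We write $\iota=-1_A$ and denote by $A[2]$ its set of sixteen fixed points.
Numerical equivalence is written $\equiv$, and $L$ is the class of $\L$ in
$NS(A)$, so that $L^2=2n$.

We recall some standard facts (see \cite{bila}, \cite{bhpv}). On $A$ all
self-intersection numbers are even, and any two effective divisors have
nonnegative intersection. An effective divisor $C$ with $C^2>0$ is ample,
with $h^0=C^2/2$ and no higher cohomology. If $C^2=0$, every component of
$C$ is a translate of an elliptic subgroup. The Hodge index theorem says
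that $C^2G^2\leq (C\cdot G)^2$ for any classes $C,G$ with $C^2>0$, with
equality only when they are proportional.

\begin{teo}[Ramanujam]\label{ramanujam}
Let $D$ be a nonzero effective divisor on a smooth projective surface. If
$h^0(\Te_D)>1$, then $D=D_1+D_2$ for some nonzero effective divisors with
$D_1\cdot D_2\leq 0$.
\end{teo}
{\bf Proof:} This is in \cite{ra}, and also in \cite{bhpv}, \S II.12. \qed

\section{Multiplication of sections and $2$-torsion points.}

Put $V=H^0(\L)$. A very ample $\L$ is projectively normal when the maps
$$
m_k:V\otimes H^0(\L^{\otimes k})\lrw H^0(\L^{\otimes (k+1)})
$$
are surjective for all $k\geq 1$. Only $m_1$ presents any difficulty.

\begin{lemma}\label{higher}
If $\L$ is very ample and $n\geq 4$, then $m_k$ is surjective for
$k\geq 2$.
\end{lemma}
{\bf Proof:} Let $\M$ be the kernel of $V\otimes\Te_A\to\L$. It has rank
$n-1$, determinant $\L^{-1}$ and no nonzero sections. It suffices to show
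that $H^1(\M\otimes\L^{\otimes k})=0$. Twist the sequence
$$
0\lrw \Lambda^2\M\lrw \Lambda^2V\otimes\Te_A\lrw \M\otimes\L\lrw 0
$$
by the ample bundle $\L^{\otimes(k-1)}$. We find that this group injects
into $H^2(\Lambda^2\M\otimes\L^{\otimes(k-1)})$, which is Serre dual to
$H^0(\Lambda^{n-3}\M\otimes\L^{\otimes(2-k)})$. The last sheaf embeds in
$\Lambda^{n-3}\M\subset V^{\otimes(n-4)}\otimes\M$, so it has no nonzero
sections. \qed

\begin{lemma}\label{torsion}
Let $\N=\L\otimes\iota^*\L$. If the evaluation map
$ev:H^0(\N)\to H^0(\N|_{A[2]})$ is surjective, then so is $m_1$.
\end{lemma}
{\bf Proof:} The map $m_1$ is the restriction of sections of
$\L\boxtimes\L$ to the diagonal $\Delta\subset A\times A$. Consider the
isogeny $\xi(x,y)=(x+y,x-y)$ of $A\times A$. We have
$$
\xi^{-1}(\Delta)=A\times A[2],\qquad
\xi^*(\L\boxtimes\L)\simeq \L^{\otimes 2}\boxtimes\N .
$$
The second formula follows from the seesaw principle: the left side
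restricts to $\L^{\otimes 2}$ on every $A\times\{y\}$, by the theorem of
the square, and to $\N$ on $\{0\}\times A$.

Hence the restriction of sections of $\xi^*(\L\boxtimes\L)$ to
$\xi^{-1}(\Delta)$ is the map $id\otimes ev$, which is surjective. It
remains surjective on the invariants of the finite group $\ker\xi$, and the
map on invariants is $m_1$. \qed

\section{Symmetric curves on abelian surfaces.}

\begin{defin}
An effective divisor $C$ on $A$ is symmetric if $\iota^*C=C$. In that case
$\nu(C)$ denotes the number of points of $A[2]$ at which $C$ has odd
multiplicity.
\end{defin}

\begin{lemma}\label{odd}
Let $C$ be a symmetric effective divisor with $C^2>0$.
\begin{enumerate}
\item We have $\nu(C)\leq C^2+4$.
\item If $\nu(C)\geq 14$, the class of $C$ is divisible by $2$ in $NS(A)$.
\end{enumerate}
\end{lemma}
{\bf Proof:} 1. Let $\iota$ act on $\Te_A(C)$ by pulling back rational
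functions. On the fibre at $x\in A[2]$ it acts by $(-1)^{\mult_xC}$. By the
holomorphic Lefschetz formula \cite{atbo}, its trace on $H^0(\Te_A(C))$ is
$$
\sum_{x\in A[2]}\frac{(-1)^{\mult_xC}}{\det(1-d\iota_x)}
=\frac{16-2\nu(C)}{4}.
$$
There are $C^2/2$ eigenvalues, each equal to $\pm1$, and the constant
function $1$ is invariant. So the trace is at least $2-C^2/2$, which is the
stated inequality.

2. Write $A=\C^2/\Gamma$. Let $(h,\chi)$ be the Appell--Humbert data of
$\Te_A(C)$, let $e=\operatorname{Im}h$, and let $\theta$ be a canonical
theta function with divisor $C$. Thus for $\lambda,\mu\in\Gamma$,
\begin{align*}
\theta(v+\lambda)&=\chi(\lambda)\exp\bigl(\pi h(v,\lambda)
   +\tfrac{\pi}{2}h(\lambda,\lambda)\bigr)\theta(v),\\
\chi(\lambda+\mu)&=(-1)^{e(\lambda,\mu)}\chi(\lambda)\chi(\mu).
\end{align*}
As $C$ is symmetric, $\chi$ takes values in $\{\pm1\}$, so it factors
through $\Gamma/2\Gamma$, and $\theta(-v)=\varepsilon\theta(v)$ for a sign
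$\varepsilon$. Therefore
$$
\theta(\lambda/2+v)=\varepsilon\chi(\lambda)\exp(\pi h(v,\lambda))\,
\theta(\lambda/2-v).
$$
Comparing the terms of lowest order in $v$, we see that $C$ has odd
multiplicity at $\lambda/2$ exactly when $\chi(\lambda)=-\varepsilon$.

By hypothesis this fails for at most two of the sixteen classes in
$\Gamma/2\Gamma$. Given $\lambda$ and $\mu$, we can thus choose $\kappa$,
avoiding at most eight classes, so that $\chi=-\varepsilon$ at $\kappa$,
$\kappa+\lambda$, $\kappa+\mu$ and $\kappa+\lambda+\mu$. Then
$$
1=\chi(\kappa)\chi(\kappa+\lambda)\chi(\kappa+\mu)\chi(\kappa+\lambda+\mu)
=(-1)^{e(\lambda,\mu)}.
$$
So $e$ is even on $\Gamma$, which means that $h/2\in NS(A)$. \qed

\section{Projective normality of abelian surfaces with $n\geq 7$.}
\label{final}

Throughout this section $\L$ is very ample, $n\geq 7$, and $\L$ is not of
type $(2,4)$.

\subsection{Decompositions of the class $2L$.}

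\begin{prop}\label{split}
Let $C_1,C_2$ be nonzero symmetric effective divisors with
$C_1+C_2\equiv 2L$ and $C_1^2\leq C_2^2$. Then $C_1\cdot C_2>\nu(C_1)$.
\end{prop}
{\bf Proof:} Put $\nu=\nu(C_1)$. If $C_1^2=0$, then $C_1$ is a sum of
$r\geq 1$ elliptic curves, not necessarily distinct. Each is a translate of
a subgroup, so it contains at most four points of $A[2]$. Each has degree
at least $3$, since $\L$ is very ample. Hence
$$
C_1\cdot C_2=2L\cdot C_1\geq 6r>4r\geq\nu .
$$

Now let $C_1^2>0$, and suppose that $C_1\cdot C_2\leq\nu$. The Hodge index
theorem and the first part of Lemma \ref{odd} give
\begin{equation}\label{chain}
C_1^2\leq C_1\cdot C_2\leq\nu\leq C_1^2+4 .
\end{equation}
Put $G=L-C_1$, so that $C_2\equiv C_1+2G\equiv L+G$. Then
$0\leq G\cdot C_1\leq 2$ by (\ref{chain}). If $G^2$ were positive, we would
have
$$
4\leq G^2C_1^2\leq (G\cdot C_1)^2\leq 4 .
$$
This forces $G^2=C_1^2=G\cdot C_1=2$ and $L^2=(G+C_1)^2=8$, whereas
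$L^2\geq14$. Thus $G^2\leq 0$, and
$$
14\leq L^2\leq L^2-G^2=C_1\cdot C_2\leq\nu\leq 16 .
$$
This is already absurd for $n\geq 9$. For any $n\geq 7$, the second part of
Lemma \ref{odd} now shows that the class of $C_1$ is divisible by $2$. So
$C_1^2$ is a multiple of $8$. It is at least $10$ by (\ref{chain}), hence
at least $16$, and
$$
16^2\leq C_1^2C_2^2\leq (C_1\cdot C_2)^2\leq 16^2 .
$$
Therefore $C_1^2=C_2^2=16$, and equality in the Hodge index theorem gives
$C_1\equiv C_2\equiv L$. Then $L$ is divisible by $2$ and $L^2=16$. So $\L$
is of type $(2,4)$, which we have excluded. \qed

\subsection{The Kummer surface.}

Let $\sigma:\tilde A\to A$ be the blow-up of $A[2]$, with exceptional
curves $E_x$. Let $\pi:\tilde A\to S$ be the quotient by the involution
induced by $\iota$. Recall that $S$ is a K3 surface, and that $\pi$ is a
double cover branched along sixteen disjoint smooth rational curves $R_x$,
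with $\pi^*R_x=2E_x$ and $R_x^2=-2$ (\cite{bhpv}, \S V.16).

Choose $\Theta\in|\L|$ disjoint from $A[2]$, and put
$$
H=\pi_*\sigma^*\Theta,\qquad R=\sum_{x\in A[2]}R_x .
$$
Then $\pi^*H=\sigma^*(\Theta+\iota^*\Theta)$ belongs to $|\sigma^*\N|$. So
$H$ is nef, it is disjoint from $R$, and $H^2=4n$.

\begin{prop}\label{vanishing}
$H^1(S,\Te_S(H-R))=0$.
\end{prop}
{\bf Proof:} Since $H$ is nef and $H\cdot(R-H)<0$, we have
$h^2(H-R)=h^0(R-H)=0$. By Riemann--Roch,
$$
h^0(H-R)-h^1(H-R)=2+\frac{4n-32}{2}=2n-14\geq 0 .
$$
Suppose that $h^1(H-R)>0$. Then there is an effective divisor $D\in|H-R|$,
and $D\neq 0$ because $H\cdot D>0$. From $H^1(\Te_S)=0$ and Serre duality
we get
$$
h^0(\Te_D)=1+h^1(-D)=1+h^1(D)>1 .
$$
Theorem \ref{ramanujam} gives $D=D_1+D_2$, with $D_1,D_2$ nonzero and
effective and $D_1\cdot D_2\leq 0$.

The divisors $C_i=\sigma_*\pi^*D_i$ are symmetric and effective, possibly
zero. As $\pi^*D\equiv 2\sigma^*L-2\sum E_x$, we have $C_1+C_2\equiv 2L$
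and
$$
\pi^*D_1=\sigma^*C_1-\sum a_xE_x,\qquad
\pi^*D_2=\sigma^*C_2-\sum (2-a_x)E_x
$$
for some integers $a_x$. The inequality $\pi^*D_1\cdot\pi^*D_2\leq 0$ reads
\begin{equation}\label{key}
C_1\cdot C_2\leq\sum_{x\in A[2]} a_x(2-a_x).
\end{equation}
If $C_1=0$, then all $a_x\leq 0$ and some $a_x<0$, because $\pi^*D_1$ is
effective and nonzero. This contradicts (\ref{key}). So $C_1\neq 0$, and by
symmetry $C_2\neq 0$. We may number the $D_i$ so that $C_1^2\leq C_2^2$.

The coefficient of $E_x$ in $\pi^*D_1$ is $\mult_xC_1-a_x$, and it is even
since $\pi^*R_x=2E_x$. Hence exactly $\nu(C_1)$ of the $a_x$ are odd. Now
$a(2-a)$ is at most $1$ for odd $a$ and at most $0$ for even $a$. So
(\ref{key}) gives $C_1\cdot C_2\leq\nu(C_1)$, which contradicts Proposition
\ref{split}. \qed

\medskip

By Proposition \ref{vanishing}, the restriction map
$$
H^0(\Te_S(H))\lrw H^0(\Te_R(H))\simeq\C^{16}
$$
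is surjective. So for each $x\in A[2]$ some section of $\Te_S(H)$ vanishes
on all $R_y$ with $y\neq x$ and vanishes nowhere on $R_x$. Its pull-back
lies in $H^0(\sigma^*\N)=H^0(\N)$ and vanishes at every point of $A[2]$
except $x$. Thus $ev$ is surjective. By Lemmas \ref{torsion} and
\ref{higher}, all the maps $m_k$ are surjective. We have proved the
following statement, whose case $n_1=1$ is the remaining implication of
Theorem \ref{main}.

\begin{teo}
A very ample line bundle $\L$ on an abelian surface is projectively normal
whenever $h^0(\L)\geq 7$ and $\L$ is not of type $(2,4)$. \qed
\end{teo}

\end{document}
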